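\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Seifert fibered surgeries on hyperbolic periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a hyperbolic periodic knot admits a Seifert fibered surgery, then its factor knot is trivial and the surgered manifold has exactly three singular fibers. This extends the theorem of Ichihara, Jong and Kabaya on $(-2,p,p)$-pretzel knots to all hyperbolic periodic knots with knotted quotient. We also list all the slopes and all the Seifert fibered manifolds arising from hyperbolic periodic knots, except when the first homology has order one or two.
\end{abstract}

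\maketitle

\section{Introduction}

Thurston \cite{Th} proved that a hyperbolic knot $K$ in $S^3$ has only finitely many slopes $r$ for which the surgered manifold $K(r)$ is not hyperbolic. Among these exceptional surgeries, those producing Seifert fibered manifolds are the least understood.

This paper deals with such surgeries on periodic knots. A knot $K$ has \textit{period} $n\ge2$ if it is invariant under a rotation $f$ of $S^3$ of order $n$ whose axis misses $K$. The knot $K/f$ in $S^3/f=S^3$ is the \textit{factor knot}. For example, the pretzel knot $P(-2,p,p)$ has period two, and its factor knot is the torus knot $T(2,p)$. Ichihara, Jong and Kabaya \cite{IJK} showed that this pretzel knot has no Seifert fibered surgery for $p\ge5$, which completed the classification of its exceptional surgeries.

\medskip

The first theorem says that the knottedness of the factor knot alone implies their conclusion.

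\begin{theorem}\label{thm:factor}
Let $K$ be a hyperbolic knot with period $n\ge2$, and suppose that $K(r)$ is Seifert fibered for some $r\in\mathbb Q$. Then $n=2$, the factor knot is trivial, and $K(r)$ fibers over $S^2$ with exactly three singular fibers.
\end{theorem}

The second theorem describes the surgeries which do occur. For an odd integer $p\ge3$ and an integer $m\neq0$, let $Y_{p,m}$ be the Seifert fibered manifold over $S^2(p,p,|mp+1|)$ with unnormalized invariants
\[
\frac{(1+p)/2}{p},\qquad \frac{(1-p)/2}{p},\qquad \frac{-m}{mp+1}.
\]
Homeomorphisms are allowed to reverse orientations.

\begin{theorem}\label{thm:list}
Let $r$ be a rational number whose numerator is not $\pm1$ or $\pm2$. A Seifert fibered manifold $Y$ is obtained by $r$-surgery on some hyperbolic periodic knot if and only if $r$ is an odd integer and $Y\cong Y_{|r|,m}$, where $m\ne0$ and $(|r|,m)\ne(3,-1)$.
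\end{theorem}

The figure-eight knot has period two, and its $\pm1$- and $\pm2$-surgeries are Seifert fibered \cite{Th}. Hence we obtain the following.

\begin{corollary}
An integer $r$ is a Seifert fibered slope of some hyperbolic periodic knot if and only if $r$ is odd or $r=\pm2$.
\end{corollary}

Theorem~\ref{thm:factor} covers the slopes $\pm1/q$ and $\pm2/q$, but for these we neither list the manifolds nor prove that $q=1$. Infinite families with slope $1$ can be found in \cite{MMM}. Also, Theorem~\ref{thm:list} classifies slopes and manifolds, not knots.

In Section~\ref{sec:quot} we describe the quotient of the surgered manifold, and bound the number of singular fibers by a path of $SO(3)$-representations. In Section~\ref{sec:alex} we compare two expressions for the Alexander polynomial of the branch set. In Section~\ref{sec:ex} we construct the examples and finish the proofs.

\medskip

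Let us compare these statements with earlier work. After \cite{IJK}, exceptional surgeries were classified on all arborescent knots, the last steps being due to Wu \cite{Wu}, Meier \cite{Me}, and Ichihara and Masai \cite{IM}. The paper \cite{IM} also settles alternating knots.

General periodic knots were studied by Miyazaki and Motegi \cite{MM3,MM02}; see also \cite{Mo}. In the setting of Theorem~\ref{thm:factor}, their work shows that the period is two, that the base is $S^2$, and that the factor knot is trivial or a torus knot. Claims~\ref{c:structure}--\ref{c:period} below follow their approach, and are included to keep the paper self-contained. Non-trivial torus factor knots were then excluded for particular pretzel knots in \cite{IJ,IJK}, by means of a strong inversion and the Rasmussen invariant of an explicit diagram. We exclude them in general, with no diagram and no further symmetry. The same argument restricts the surgeries with trivial factor knot enough to give Theorem~\ref{thm:list}.

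\section{Quotients of Seifert fibered surgeries}\label{sec:quot}

We begin by fixing notation for this section and the next. Let $K$, $f$ and $n$ be as in Theorem~\ref{thm:factor}. Write $r=p/q$ in lowest terms with $q\ge1$. After taking a mirror image, we assume $p\ge0$. Put $Y=K(r)$, and let $K^*\subset Y$ be the core of the attached solid torus.

Let $\tilde A$ be the axis of $f$, and let $K'$ and $A$ be the images of $K$ and $\tilde A$ in $S^3/f$. Orient them so that $\lambda=\mathrm{lk}(K',A)$ is positive; this number is prime to $n$. By the orbifold theorem \cite{BLP}, we may regard $\tilde A$ as a simple closed geodesic in $S^3-K$. Hence the exterior $M$ of $K'\cup A$ is hyperbolic \cite{Ko}. For a slope $\gamma$ of $K'$, let $M(\gamma)$ be the Dehn filling of $M$. If $\mu$ is the meridian of $K'$, then $M(\mu)$ is a solid torus.

The map $f$ extends to $Y$, and the subgroup fixing $K^*$ pointwise has order $g=\gcd(p,n)$. The quotient $L=Y/f$ is $K'(\gamma)$, where $\gamma=p/(nq)$ has distance $nq/g$ from $\mu$. Thus $M(\gamma)$ is the exterior of $A$ in $L$. Let $\kappa\subset L$ be the image of $K^*$.

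Since $M$ and $K$ are hyperbolic, we have the following facts.
\begin{itemize}
\item[(F1)] If $M(\gamma)$ is a solid torus, then $K'\subset M(\mu)$ and $\kappa\subset M(\gamma)$ are $1$-bridge braids \cite{Ga1,Ga2}. That is, each is the closure of some $(\sigma_b\cdots\sigma_1)(\sigma_{k-1}\cdots\sigma_1)^j$ with $1\le b\le k-2$ and $j\in\Z$.
\item[(F2)] If $M(\gamma)$ is Seifert fibered, then $\gamma$ has distance one from $\mu$. Indeed, let a knot in a solid torus, not contained in a ball, have a non-integral Seifert fibered surgery. Then it is a core or a cable of a $0$-bridge braid \cite[Theorem 1.2]{MM1}.
\item[(F3)] The knot $K^*$ is not a Seifert fiber, and it meets every incompressible torus in $Y$.
\end{itemize}

The goal of this section is the following.

\begin{proposition}\label{prop:quot}
We have $n=2$, and $Y$ fibers over $S^2$ with exactly three singular fibers. Moreover, one of the following holds.
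\begin{enumerate}
\item $p\in\{1,2\}$, and $K'$ is trivial.
\item $p\ge3$ is odd, $L$ is a union of two solid tori $V_1\cup V_2$, and $A$ is the closure in $V_1$ of a rational tangle $T=u/\beta$ with $\beta\ge2$. The meridian of $V_2$ runs $p$ times along the longitude and $x$ times along the suitably oriented meridian of $V_1$. The manifold $Y$ has Seifert invariants $x/p,\ x/p,\ -u/\beta$, and
\begin{equation}\label{eq:det}
pu-2x\beta=\pm1 .
\end{equation}
\end{enumerate}
\end{proposition}

A periodic knot other than a torus knot has no non-trivial cyclic surgery \cite{WZ}. So $\pi_1(Y)$ is not cyclic. As $H_1(Y)$ is cyclic, $Y$ is irreducible.

We may choose an $f$-invariant Seifert fibration of $Y$; compare \cite[Lemma 2.1]{MM02}. If $\pi_1(Y)$ is infinite, this follows from \cite{MS}, because the fiber subgroup is characteristic. (For the only flat manifold with cyclic $H_1$, it is the center.) If $\pi_1(Y)$ is finite, the lifts of the powers of $f$ form a subgroup of $SO(4)$ by \cite{BLP}. One of the two projections of $\pi_1(Y)$ to $SO(3)$ is cyclic. The same projection of the larger group is then cyclic or dihedral, so this group preserves a Hopf fibration.

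Let $B$ be the base orbifold. Since $H_1(Y)$ is cyclic, $B$ is a sphere or a projective plane. In the first case it has at least three cone points, and in the second case $4$ divides $p$.

Consider a circle fixed pointwise by a non-trivial power of $f$. The derivative along it is a rotation preserving the tangent line of the fiber. So either the circle is a fiber, or the power is an involution reversing the fibers which meet the circle. Also, (F2) gives:
\begin{equation}\label{eq:notfiber}
\text{if $g=1$, then $\tilde A$ is not a fiber.}
\end{equation}

\begin{claim}\label{c:structure}
Suppose $n=2$. Then $f$ acts on $B$ with a circle $\mathcal C$ of reflection points, and $L$ is a union of two solid tori $V_1\cup V_2$. The branch set meets $V_1$ in the closure of a sum of rational tangles. The non-integral summands have as denominators the orders $\beta_1,\dots,\beta_k$ of the cone points on $\mathcal C$. The branch set meets $V_2$ at most in its core.

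If $B$ is a sphere, then the branch set misses $V_2$, and each hemisphere has a single cone point, of order $|H_1(L)|$. Here order one means no cone point.
\end{claim}

\begin{proof}
If $p$ is odd, then $\tilde A$ is not a fiber by \eqref{eq:notfiber}. If $p$ is even, then $K^*$ is fixed and is not a fiber. So $f$ reverses a fiber. As $f$ preserves the orientation of $Y$, it has a circle of reflection points in $B$.

Over a thin neighborhood of $\mathcal C$ we have Montesinos' description of the quotient. The vertical annulus over an invariant arc crossing $\mathcal C$ descends to a disk meeting the branch set twice. A neighborhood of a singular fiber of index $\beta_i$ descends to a rational tangle with denominator $\beta_i$. These pieces form a solid torus $V_1$, whose meridian is the image of a regular fiber.

The rest of $B$ consists of two disks exchanged by $f$, or of one disk rotated by $f$. Suppose that such a disk contains at least two cone points. If $p$ is even, the torus over its boundary is incompressible and misses $K^*$, contrary to (F3). If $p$ is odd, then $B$ is a sphere, and $L$ is obtained from the preimage of the disk by filling along the fiber. So $L$ is reducible. This is impossible, since only integral surgeries give reducible manifolds \cite{GL1}. Thus each disk has at most one cone point, and the remaining assertions follow.
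\end{proof}

\begin{claim}\label{c:even}
Suppose that $n=2$ and $p$ is even. Then $p=2$, $K'$ is trivial, $\tilde A$ is not a fiber, and $B$ is a sphere with three cone points.
\end{claim}

\begin{proof}
The branch set is $\kappa\cup A$, and $\kappa\subset V_1$ by (F3). If $A$ is the core of $V_2$, then $M(\gamma)\cong V_1$. By (F1), $\kappa$ is then a braid in $V_1$ with at least three strands. But $\kappa$ meets a meridian disk only twice. Hence $A\subset V_1$, and $\tilde A$ is not a fiber.

Suppose that all $\beta_i$ are odd. Then each of $\kappa$ and $A$ crosses each tangle in one unknotted arc, and so each is a core of $V_1$. Thus $K'$ is trivial and $M(\gamma)$ is a solid torus. After cancellation, the braid in (F1) is a positive or negative word with $|b+j(k-1)|$ letters. The closure of such a word is trivial only if it has $k-1$ letters, contrary to $1\le b\le k-2$.

So some $\beta_i$ is even. As the link has two components, exactly two of the $\beta_i$ are even. These two tangles cut $V_1$ into two parts, one occupied by $\kappa$ and the other by $A$. In particular $\kappa$ lies in a ball. Its exterior is that of $K'$, which is irreducible, so $L=S^3$. Hence $p=2$ and $B$ is a sphere. Moreover $K'$ and $\kappa$ are trivial, since a non-trivial knot has no non-trivial $S^3$-surgery \cite{GL2}.

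A non-integral tangle in the part occupied by $\kappa$ would give $\kappa$ a non-trivial two-bridge summand, so there is none. Suppose the other part contains two or more. Then the sphere enclosing them lifts to an incompressible vertical torus missing $K^*$, contrary to (F3). Thus $B$ has exactly three cone points.
\end{proof}

\begin{claim}\label{c:period}
We have $n=2$.
\end{claim}

\begin{proof}
If $n>2$, then $\tilde A$ is a fiber, and so $g>1$ by \eqref{eq:notfiber}. Since $K^*$ is not a fiber, $g=2$. Now the involution $f^{n/2}$ contradicts Claim~\ref{c:even}.
\end{proof}

The next argument is a real analogue of the use of curves of characters by Boyer and Zhang \cite{BZ}. Working in $SO(3)$ avoids ideal points.

\begin{claim}\label{c:three}
If $p$ is odd, then $B$ has exactly three cone points.
\end{claim}

\begin{proof}
Here $B=S^2(p,p,\beta_1,\dots,\beta_k)$. If $Y$ has invariants $x/p$, $x/p$, $-u_i/\beta_i$, then $|H_1(Y)|=p$ reads
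\begin{equation}\label{eq:H1}
\beta_1\cdots\beta_k\,\Bigl|\,2x-p\sum u_i/\beta_i\Bigr|=1 .
\end{equation}
So the $\beta_i$ are pairwise coprime. We must exclude $k\ge2$ when $p\ge3$, and $k\ge4$ when $p=1$.

The orbifold group of $Y/f$ surjects onto that of $B/f$, which is
\[
\Gamma=\langle \rho_0,\dots,\rho_k,c \mid \rho_i^2=(\rho_{i-1}\rho_i)^{\beta_i}=c^p=1,\ \rho_k=c\rho_0c^{-1}\rangle .
\]
The loop $\kappa$ does not lift to a loop in $Y$. So it is represented by a word containing an odd number of letters $\rho_i$. The meridian $\mu$ is homotopic to $\kappa^{\pm2q}$, and killing it gives a quotient of the orbifold group $\Z/2$ of $S^3/f$. Therefore every representation of $\Gamma$ which kills $\kappa^2$ has image of order at most two. We construct a representation violating this.

Send $\rho_i$ to the $\pi$-rotation about a unit vector $e_i\in\mathbb R^3$. The relation $(\rho_{i-1}\rho_i)^{\beta_i}=1$ holds if the angle $\omega_i$ between $e_{i-1}$ and $e_i$ is a multiple of $\pi/\beta_i$. We keep $e_0$ and $e_2$ in a fixed plane $\Pi$, and vary the angle $\delta$ between them.

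Suppose first that $p\ge3$ and $k\ge2$. Put $e_2=\dots=e_k$, and put $\omega_i=\pi\lfloor\beta_i/2\rfloor/\beta_i$ for $i=1,2$. These two angles are distinct and lie in $[\pi/3,\pi/2]$. Choose a multiple $\varphi$ of $2\pi/p$ in $(\pi/6,2\pi/3]$. Send $c$ to a rotation through the angle $\varphi$ which carries $e_0$ to $e_2$. For
\[
|\omega_1-\omega_2|\le\delta\le\varphi
\]
there are two choices for $e_1$ and two for this rotation, each pair being exchanged by the reflection in $\Pi$. The choices for $e_1$ coincide at the lower endpoint, and those for the rotation coincide at the upper endpoint.

Suppose next that $p=1$ and $k\ge4$. Relabel cyclically so that $\beta_4$ is the largest order, and put $e_4=\dots=e_k=e_0$. Let $\omega_i=\pi/\beta_i$ for $i\le3$. Let $\Sigma$ be the sum and $\omega$ the least of these three angles. The interval $(\Sigma-2\omega,\ \min\{\Sigma,2\pi-\Sigma\})$ has length $2\omega$, except for the orders $2,3,5$, when it has length $\pi/3$. So it contains a multiple $\omega_4$ of $\pi/\beta_4$. For
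\[
\omega_4-\omega_3\le\delta\le\omega_1+\omega_2
\]
the spherical triangles with sides $(\omega_1,\omega_2,\delta)$ and $(\omega_3,\omega_4,\delta)$ exist. The two choices for $e_3$ coincide at the lower endpoint, and those for $e_1$ coincide at the upper endpoint.

In either case, move $\delta$ to each endpoint in turn, and switch the corresponding choice there. This gives a path from a configuration to its mirror image in $\Pi$. Regard the $e_i$ as pure quaternions, and lift the image of $c$ to the unit quaternion with positive real part. Consider the real part of the word representing $\kappa$.

The mirror image is obtained by conjugating by the $\pi$-rotation about the normal of $\Pi$ and then negating every $e_i$. So this real part has opposite values at the two ends of the path, and it vanishes somewhere. At that point $\kappa$ is sent to a $\pi$-rotation. But the image contains an element of order at least three, namely that of $c$ or of some $\rho_{i-1}\rho_i$. This is a contradiction.
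\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quot}]
Combine the four claims. If $p=1$, then $L=S^3$, and $K'$ is trivial by \cite{GL2}. If $p\ge3$, then $k=1$, and \eqref{eq:det} is \eqref{eq:H1}.
\end{proof}

\section{Alexander polynomials of the branch set}\label{sec:alex}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:alex}
In case (2) of Proposition~\ref{prop:quot}, the knot $K'$ is trivial, $q=1$, and $2x\equiv\pm1 \pmod p$.
\end{proposition}

We write homology multiplicatively, and $\doteq$ means equality up to a sign and a monomial. Let $t$ and $s$ be the meridians of $K'$ and $A$. Let $z$ be the longitude of $V_1$, and let $w$ be the class of the core $J$ of $V_2$. Put
\[
N=2q\lambda,\qquad X=2x,\qquad T^*=X/p .
\]
Then $H_1(M(\gamma))$ is generated by $t$ and $s$, with the relation $t^ps^N=1$. By \eqref{eq:det}, $T$ and $T^*$ are Farey neighbors.

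The lens space $L$ is a non-integral surgery on $K'$. So $K'$ is trivial or a torus knot \cite{CGLS}, and $K'=T(a,b)$ requires $p=2qab\pm1$ \cite{Mos}. The Heegaard torus of $L$ is unique up to isotopy \cite{BO}. Its cores represent $t$ and $\kappa$ if $K'$ is trivial, and $t^a$ and $t^b$ if $K'=T(a,b)$. In $H_1(L)=\langle t\rangle\cong\Z/p$ we also have $z=w^{\pm x}$. Hence one of the following holds in $H_1(L)$.
\begin{itemize}
\item[(I)] $K'$ is trivial, $z=\kappa^{\pm1}$ and $w=t^{\pm1}$.
\item[(II)] $K'$ is trivial, $z=t^{\pm1}$ and $x\not\equiv\pm1\pmod p$. Then $p\ge5$, and we put $b=1$.
\item[(III)] $K'=T(a,b)$ with coprime $a,b\ge2$, $p=2qab\pm1$, $z=t^{\pm b}$, and $ax\equiv\pm b\pmod p$.
\end{itemize}

Embed $V_1$ in $S^3$ in the standard way. Let $J'$ be the core of the complementary solid torus, so that $z$ is a meridian of $J'$. Let $\Delta_T(s,z)$ be the Alexander polynomial of $A\cup J'$, and let $\Delta_M(t,s)$ be that of $K'\cup A$.

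\begin{lemma}
In $\Z[H_1(M(\gamma))]$ we have
\begin{equation}\label{eq:torres}
(w-1)\Delta_M\doteq(\kappa-1)\Delta_T .
\end{equation}
In its quotient $\Z[s]/(s^N-1)$ by $t=1$, the class $\kappa$ is an odd power of $s^\lambda$, and
\begin{equation}\label{eq:main}
(w-1)(s^\lambda-1)\doteq(\kappa-1)(s-1)\Delta_T .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\kappa$ misses $J$. The exterior of $A\cup J\cup\kappa$ in $L$ is the exterior of the link $K'\cup A\cup J$ in $S^3$. It is also the exterior of the link $A\cup J'\cup\kappa$ in $S^3$.

Torres' formula \cite{To} describes the effect of setting the variable of one component of a three-component link equal to $1$. The result is the polynomial of the remaining link times $h-1$, where $h$ is the class of the deleted component. Applying this to $J$ and to $\kappa$ gives \eqref{eq:torres}.

Since $A$ is unknotted in $S^3/f$, the two-component version of the formula gives $(s-1)\Delta_M(1,s)\doteq s^\lambda-1$, and hence \eqref{eq:main}. Finally, $\kappa=t^{p'}s^{q'\lambda}$ with $pq'-2qp'=\pm1$, so $q'$ is odd.
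\end{proof}

We also need an elementary positivity statement. Put $\theta=U+U^{-1}$.

\begin{lemma}\label{lem:pos}
Let $P_0=1$, $P_1=c_1\theta$ and $P_{i+1}=c_{i+1}\theta P_i\pm P_{i-1}$, where the $c_i$ are positive integers and the signs are arbitrary. Then $P_i$ is symmetric, its exponents are exactly $-i,-i+2,\dots,i$, and its coefficients there are positive.
\end{lemma}

\begin{proof}
We have $P_1\ge UP_0\ge0$ coefficientwise. If $P_i\ge UP_{i-1}\ge0$, then
\[
P_{i+1}\ge\theta P_i-P_{i-1}=UP_i+U^{-1}(P_i-UP_{i-1})\ge UP_i .
\]
By symmetry $P_{i+1}\ge U^{-1}P_i$ as well, and the lemma follows by induction.
\end{proof}

\subsection{The case where $\beta$ is even}

Here $A$ has winding number zero in $V_1$. Let $D$ be the denominator closure of the oriented tangle $T$, and let $\Delta_D$ be its one-variable Alexander polynomial. Then
\[
\Delta_T(s,z)\doteq(z-1)\Delta_D(s).
\]
Indeed, the Conway normalizations of the two sides satisfy the same skein relation, and they agree on the tangles $0/1$ and $1/0$.

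A fraction with numerator and denominator of opposite parity has a unique expansion $2c_0+1/(2c_1+\dots+1/2c_m)$ with $c_1,\dots,c_m\neq0$. Let $m$ and $m^*$ be the lengths for $T$ and $T^*$. These Farey neighbors are consecutive convergents, so $m\le m^*+1$.

Consider the absolute values of the denominators of the convergents of $T^*$. Their successive differences are odd and non-decreasing. If the $i$-th difference is the first to exceed $1$, then the $i$-th denominator is at least $3i-1$. Hence
\begin{equation}\label{eq:evenlength}
\text{either $m^*=p-1$ and $X\equiv\pm1 \pmod p$,\quad or $p\ge3m^*-1$.}
\end{equation}
In particular $1\le m\le p$.

By the skein relation, $\Delta_D(-U^2)$ is, up to a unit, a polynomial $P_m$ as in Lemma~\ref{lem:pos}, with $P_m(1)=\beta$. Put $S=-s$ and $G=(1+S)\Delta_D(-S)$. Up to sign, $G$ consists of $m+2\le p+2$ consecutive positive coefficients, and one of them is at least $2$.

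The group $H_1(M(\gamma))$ is the product of $\langle s\rangle\cong\Z$ and $\langle z\rangle=\langle w\rangle\cong\Z/p$. So $\lambda=p\ell$ for an odd integer $\ell$. After setting $t=1$, each of $z$ and $w$ generates the subgroup $\langle S^{2q\ell}\rangle$ of order $p$. Now \eqref{eq:main} becomes
\begin{equation}\label{eq:even}
(z-1)(1+S^j)\,G\doteq(w-1)(1+S^\lambda)\quad\text{in }\Z[S]/(S^N-1),
\end{equation}
where $j$ is an odd multiple of $\lambda$.

\begin{claim}\label{c:even1}
We have $\lambda=p$ and $X\equiv\pm1\pmod p$.
\end{claim}

\begin{proof}
Modulo $S^\lambda-1$, equation \eqref{eq:even} gives $(z-1)G\doteq w-1$. So on each coset of $\langle z\rangle=\langle S^\ell\rangle$, any two coefficients of $G$ differ by at most one. Thus some coset contains no zero coefficient.

If $\ell\ge3$, then $G$ has at least $p\ell-p-2\ge\ell$ consecutive zero coefficients, and these meet every coset. Hence $\ell=1$ and $m+2\ge p$.

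Suppose $X\not\equiv\pm1$. Then $p\ge5$, and \eqref{eq:evenlength} gives $p\ge3(p-3)-1$. So $p=5$ and $m=3$. If $\Delta_D(-S)$ has coefficients $d_0,d_1,d_1,d_0$, then $G$ has coefficients
\[
d_0,\quad d_0+d_1,\quad 2d_1,\quad d_0+d_1,\quad d_0 .
\]
This forces $d_1=1$ and $d_0\le2$, so $\beta\in\{4,6\}$. Then \eqref{eq:det} gives $X\equiv\pm1\pmod5$, a contradiction.
\end{proof}

\begin{claim}\label{c:even2}
The knot $K'$ is trivial, and $q=1$.
\end{claim}

\begin{proof}
In case (III), Claim~\ref{c:even1} gives $a\equiv\pm2b\pmod p$. This is impossible, because $0<|a-2b|<a+2b<p$. So $K'$ is trivial.

Suppose $q\ge2$. The elements $1$ and $S^p$ lie in different cosets of $\langle z\rangle=\langle S^{2q}\rangle$. So by \eqref{eq:even}, the coefficients of $(1+S^j)G$ differ by at most one on each coset. One of these coefficients is at least $2$. Hence the support of $(1+S^j)G$ contains a whole coset, which has $p$ elements.

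On the other hand, this support meets each coset in at most $2\lceil (p+2)/2q\rceil$ elements. That number is less than $p$ unless $(p,q)=(3,2)$. In this last case, evaluating \eqref{eq:even} at $S=e^{\pi i/6}$ gives $|G|=1$. But $m\le3$ gives $|G|\ge2\cos(\pi/12)\,\beta\cos(\pi/4)>1$, a contradiction.
\end{proof}

This proves Proposition~\ref{prop:alex} for even $\beta$.

\subsection{The case where $\beta$ is odd}

Now $\beta\ge3$, and $A$ has winding number two in $V_1$. We orient every rational tangle with odd denominator from left to right. We identify a fraction with the vector formed by its numerator and denominator.

\begin{lemma}\label{lem:R}
To each primitive vector $T=(u,\beta)$ with $\beta$ odd one can assign a Laurent polynomial $R_T(U)$ such that
\[
R_{(j,1)}=U^j,\qquad R_{-T}=-R_T,\qquad R_{T_1+2T_2}=R_{T_1}+\theta R_{T_2}
\]
for Farey neighbors $T_1,T_2$. These satisfy $R_T(1)=\beta$ and $R_T'(1)=u$. When the closure of $T$ is connected,
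\[
\Delta_T(-U^2,z)\doteq z^{1/2}R_T(U)-z^{-1/2}R_T(U^{-1}).
\]
\end{lemma}

\begin{proof}
The Conway skein module of these oriented tangles has the basis $1,\sigma$, where $\sigma$ is the generator of the two-strand braid group. Let $F_T(s^{1/2})$ be the image of $T$ under the algebra map $\sigma\mapsto s^{1/2}$. The Conway function of the closure of $T$ together with $J'$, and the Conway polynomial of the numerator closure of $T$, are respectively
\[
z^{1/2}F_T(s^{1/2})-z^{-1/2}F_T(-s^{-1/2})\quad\text{and}\quad
\frac{F_T(s^{1/2})-F_T(-s^{-1/2})}{s^{1/2}+s^{-1/2}} .
\]
Both formulas are checked on the basis.

All exponents of $s^{1/2}$ in $F_T$ have the same parity. So $F_T(iU)$ is a power of $i$ times an integral Laurent polynomial $R_T(U)$. The numerator closure of $\sigma^jT$ has determinant $|u+j\beta|$. By the second formula, $|R_T'(1)+jR_T(1)|=|u+j\beta|$ for all $j$. We may therefore fix the sign of $R_T$ so that $R_T(1)=\beta$ and $R_T'(1)=u$.

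The tangles $T_1$ and $T_1+2T_2$ differ by a crossing change, and the smoothings of that crossing are $T_2$ and $T_1+T_2$. The latter has even denominator, so $T_2$ is the oriented smoothing. This gives the recursion up to the signs of its terms, and evaluation at $U=1$ determines the signs.
\end{proof}

A non-integral fraction $T$ with odd denominator has exactly one Farey neighbor $\hat T$ with smaller odd denominator, which we call its \textit{parent}. Its other neighbors with odd denominator are $2cT\pm\hat T$ with $c\ge1$. Passing to parents repeatedly, we get a chain $T=T_d,\dots,T_0$ ending at an integer $T_0=k$. We call $d$ the \textit{depth} of $T$. Here $T_1=k+\epsilon/(2c_1+1)$ with $\epsilon=\pm1$, so that $R_{T_1}=U^k(c_1\theta+U^\epsilon)$. The recursion gives
\begin{equation}\label{eq:PQ}
R_T=U^k(P+U^\epsilon Q),
\end{equation}
where $P$ and $Q$ are polynomials as in Lemma~\ref{lem:pos}, of indices $d$ and $d-1$. The fraction $T$ lies between $k$ and $k+\epsilon$.

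From now on, $T$ is the tangle in Proposition~\ref{prop:quot}, $d\ge1$ is its depth, and $G=\theta R_T$. By \eqref{eq:PQ}, the exponents of $G$ form a progression of $d+2$ terms with difference $2$. Its coefficients there are positive, and all but the two extreme ones are at least $2$. Also $G(1)=2\beta$ and $G'(1)=2u$.

Along a chain, the successive differences of the denominators are even, positive and non-decreasing. If the $i$-th difference is the first to exceed $2$, then the $i$-th denominator is at least $4i-1$. Let $d^*$ be the depth of $T^*$. One of $T$ and $T^*$ is the parent of the other. We conclude that
\begin{equation}\label{eq:depth1}
\beta\ge2d+1,\qquad d\le d^*+1\le(p+1)/2,
\end{equation}
and that
\begin{equation}\label{eq:depth2}
\text{either $p=2d^*+1$ and $2X\equiv\pm1\pmod p$,\quad or $p\ge4d^*-1$.}
\end{equation}

Next we rewrite \eqref{eq:main}. The group $H_1(M(\gamma))$ is generated by $s$ and $z$, with the relation $z^ps^{X'}=1$, where $X'=\pm X$. It is infinite cyclic, with a generator $y$ such that
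\[
s=y^p,\quad z=y^{-X'},\quad w=y^{\pm2},\quad t=y^{-N},\quad \kappa=y^{\pm\lambda}.
\]
In particular $\lambda$ is prime to $p$. Substitute $y=-v^2$ and $U=v^p$. By Lemma~\ref{lem:R}, $(s-1)\Delta_T\doteq\Phi$, where
\[
\Phi=v^{-X'}G(v^p)-v^{X'}G(v^{-p}).
\]
Multiply \eqref{eq:torres} by $s-1$ and differentiate at $v=1$. As $\Delta_M(1,-1)=\pm1$, we get $pu-X'\beta=\pm1$. So $X'=X$ by \eqref{eq:det}. Now \eqref{eq:main} becomes
\begin{equation}\label{eq:odd}
(1+v^{2\lambda})\,\Phi\doteq(1+v^{2p\lambda})(v^2-v^{-2})\quad\text{in }\Z[v]/(v^{2N}-1).
\end{equation}

Adding an integer $j$ to both $T$ and $T^*$ multiplies $G$ by $U^j$ and does not change $\Phi$. Negating both fractions replaces $G(U)$ by $G(U^{-1})$ and $\Phi$ by $-\Phi$. So, in using \eqref{eq:odd} and $pu-X\beta=\pm1$, we may replace $X$ by any integer congruent to $\pm X$ modulo $p$.

\begin{claim}\label{c:odd1}
Cases (II) and (III) do not occur.
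\end{claim}

\begin{proof}
In $H_1(L)$ the class of $A$ equals both $t^{\pm\lambda}$ and $z^{\pm2}$. So $\lambda\equiv\pm2b\pmod p$. As $\lambda$ is odd, either $\lambda=p-2b$ or $\lambda\ge p+2b$. In particular $\lambda\ge3$.

Reduce \eqref{eq:odd} modulo $v^\lambda-1$. Since $\Phi(v^{-1})=-\Phi(v)$, the undetermined monomial is trivial, and
\begin{equation}\label{eq:red}
\Phi=\pm(v^2-v^{-2})\quad\text{in }\Z[v]/(v^\lambda-1).
\end{equation}

\smallskip\noindent
\textit{First suppose that $d+2<\lambda$.} The map $j\mapsto pj-X$ embeds the exponents of $G$ in $\Z/\lambda$, as a progression which is not the whole group. By \eqref{eq:red}, $G$ has an exponent $j_0$ such that the image of $G-U^{j_0}$ is invariant under negation in $\Z/\lambda$. The exponents of $G-U^{j_0}$ still form a progression, and negation must reverse it. Hence $G-U^{j_0}$ is symmetric about an integer $\xi$ with $p\xi\equiv X\pmod\lambda$.

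Differentiating at $U=1$ gives $2u=(2\beta-1)\xi+j_0$. Therefore
\[
\pm2=2(pu-X\beta)=2\beta(p\xi-X)+p(j_0-\xi).
\]
Here $p\xi-X$ is a non-zero multiple of $\lambda$.

We have $|j_0-\xi|\le d+2$. By \eqref{eq:depth1} this is at most $4\beta/5$, unless $\beta=3$. If $\beta=3$, then $G$ has coefficients $1,3,2$ up to reversal, which forces $|j_0-\xi|=2<4\beta/5$. So in all cases $2\beta\lambda\le4p\beta/5+2$, and thus
\[
p-2b\le\lambda\le 2p/5+1/3 .
\]
This is false in case (II), where $b=1$ and $p\ge5$. It is also false in case (III), where $p-2b\ge(p-1)/2$ and $p\ge11$.

\smallskip\noindent
\textit{Next suppose that $d+2\ge\lambda$.} By \eqref{eq:depth1}, we have $\lambda=p-2b$ and $d^*\ge p-2b-3$. So \eqref{eq:depth2} leaves two alternatives:
\[
\text{(a) } p\le4b+5 \text{ and } 2X\equiv\pm1 \pmod p,\qquad\text{(b) } 3p\le 8b+13 .
\]

In case (II), we have $p\le9$ and $X\not\equiv\pm2$. For $p=7$, the value $X\equiv\pm1$ is excluded by $d^*\ge2$. For $p=9$, only (a) can hold. So we may take $(p,X)=(5,1)$, $(7,3)$ or $(9,4)$.

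In case (III), alternative (b) and $p\ge4b-1$ give $b\le4$. For $b=2$ or $4$, we have $p\ge6b-1$, which violates (b). So $b=3$, $a=2$, $p=11$ and $X\equiv\pm3$. Alternative (a) gives $a\equiv\pm4b\pmod p$. If $qa=2$, this says $2\equiv\pm1$, which is false. If $qa\ge3$, then $p\le4b+5$ forces $(a,b,q)=(3,2,1)$. The congruence then gives $p=11$, and $X\equiv\pm5$.

Five cases remain. In each, $T=\pm(\hat T^*+2mT^*)$ for some $m\in\Z$, and so $R_T=\pm(R_{\hat T^*}+m\theta R_{T^*})$. The recursion gives
\begin{gather*}
R_{0/1}=1,\qquad R_{1/5}=3U+2U^{-1},\\
R_{i/(2i+1)}=2U^i+2U^{i-2}+\dots+2U^{2-i}+U^{-i},\\
R_{2/7}=2U^2+4+U^{-2},\qquad R_{3/11}=2U^3+4U+4U^{-1}+U^{-3}.
\end{gather*}
Modulo $v^\lambda-1$ we have $\Phi=U^eG(U)-U^{-e}G(U^{-1})$, where $pe\equiv-X\pmod\lambda$. Up to a common sign, its coefficients at $U,U^2,\dots,U^{(\lambda-1)/2}$ are as follows.
\[
\begin{array}{c|c|c|c|l}
T^*&\hat T^*&\lambda&e&\text{coefficients}\\ \hline
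1/5&0/1&3&1&(-1-3m)\\
3/7&2/5&5&1&(-2-3m,\ 3+4m)\\
4/9&3/7&7&-2&(1+3m,\ -2-2m,\ 3+5m)\\
3/11&2/7&5&2&(4+7m,\ -6-11m)\\
5/11&4/9&7&-3&(2+3m,\ -2-2m,\ 4+5m)
\end{array}
\]
By \eqref{eq:red}, exactly one entry is non-zero, and it equals $\pm1$. In the last four rows, the first and last entries never vanish. In the first row we get $m=0$, so $\beta=1$. Both outcomes are contradictions.
\end{proof}

So we are in case (I). Reading (I) in $H_1(L)=\langle y\mid y^p=1\rangle$, we get
\begin{equation}\label{eq:I}
X\equiv\pm\lambda,\qquad q\lambda\equiv\pm1\pmod p .
\end{equation}

\begin{claim}\label{c:odd2}
We have $q=1$.
\end{claim}

\begin{proof}
Suppose $q\ge2$. By \eqref{eq:I}, we have $N\ge2p-2$, and we may assume $X=\lambda$. Choose $h$ with $2hN\equiv-1\pmod p$, so that $4h\equiv\pm1\pmod p$. We evaluate \eqref{eq:odd} at
\[
v=\exp\Bigl(\frac{2\pi ih}{p}+\frac{\pi i}{pN}\Bigr),\qquad\text{for which } v^{2N}=1\text{ and } U=e^{\pi i/N}.
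\]

Assume first that $N\ge8$. By \eqref{eq:depth1}, $d\le N/4+1$, and so $d\pi/N\le\min\{d,3\}\,\pi/8$. Then \eqref{eq:PQ} and $\beta\ge2d+1$ give
\begin{equation}\label{eq:lower}
|G(U)|\ge2\cos\frac\pi8\cdot(2d+1)\cos\frac{\min\{d,3\}\,\pi}{8}\ge\frac7{\sqrt2}>4.9 .
\end{equation}
Also $P(U)$ and $Q(U)$ are positive. So the argument of $G(U)$ lies between $\pi k/N$ and $\pi(k+\epsilon)/N$. The neighbor $T^*=\lambda/p$ of $T$ lies between $k$ and $k+\epsilon$. Hence this argument differs from $\pi\lambda/(pN)$ by at most
\[
\eta=(1-1/p)\,\pi/N\le\pi/(2p).
\]

Let $\psi\in[\pi/p,\ \pi/2-\pi/(2p)]$ be the distance from $2\pi h\lambda/p$ to $\pi\Z$. Then
\begin{align*}
|\Phi|&\ge2|G(U)|\sin(\psi-\eta), & |1+v^{2\lambda}|&\ge2\cos\Bigl(\psi+\frac{\pi}{2qp}\Bigr),\\
|1+v^{2p\lambda}|&=2\cos\frac{\pi}{2q}, & |v^4-1|&\le2\sin\frac{\pi}{p-1}.
\end{align*}
The last inequality holds because $v^4=\exp\bigl(2\pi i(\pm1+2/N)/p\bigr)$. So \eqref{eq:odd} implies
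\[
|G(U)|\,\sin(\psi-\eta)\cos\Bigl(\psi+\frac\pi{2qp}\Bigr)\le\cos\frac\pi{2q}\,\sin\frac\pi{p-1}.
\]
The product of the sine and the cosine on the left is log-concave in $\psi$, so it is smallest at an endpoint of the interval. We also have
\[
\cos\frac\pi{2q}\le\frac\pi2\Bigl(1-\frac1q\Bigr),\qquad
\sin\Bigl(\frac\pi{2p}-\frac\pi{2qp}\Bigr)\ge\Bigl(1-\frac1q\Bigr)\sin\frac\pi{2p}.
\]

For $p\ge5$, the values of the product at the two endpoints are at least $\sin\frac{\pi}{2p}\cos\frac\pi4$ and $(1-\frac1q)\sin\frac\pi{2p}\cos\frac\pi p$. Either way,
\[
|G(U)|\le\frac{\pi}{2}\cdot\frac{\sin\frac{\pi}{p-1}}{\sin\frac{\pi}{2p}\,\cos\frac{\pi}{p}}\le\frac\pi2\cdot\frac{5/2}{\cos\frac{\pi}{5}}<4.9 .
\]
For $p=3$, we have $\psi=\pi/3$ and $\eta\le\pi/12$, which give $|G(U)|\le\pi\sqrt2<4.9$. Both bounds contradict \eqref{eq:lower}.

If $N<8$, then $p=3$, $q=2$ and $\lambda=1$. So $T^*=1/3$, and $R_T=\pm\bigl(1+m\theta(2U+U^{-1})\bigr)$ for some $m\in\Z$. At $v=e^{3\pi i/4}$, equation \eqref{eq:odd} says $|\Phi|=2$, while direct substitution gives $|\Phi|=2|1+4m|$. Thus $m=0$ and $\beta=1$, a contradiction.
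\end{proof}

By Claims~\ref{c:odd1} and \ref{c:odd2}, $K'$ is trivial and $q=1$. Then \eqref{eq:I} gives $X\equiv\pm1\pmod p$. This finishes the proof of Proposition~\ref{prop:alex}. \qed

\section{Proofs of the theorems}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:factor}}
This is the combination of Propositions~\ref{prop:quot} and \ref{prop:alex}. \qed

\subsection{Proof of Theorem~\ref{thm:list}}
By taking mirror images, we assume $r=p/q\ge0$.

Suppose that $Y=K(r)$ for a hyperbolic periodic knot $K$. By the two propositions, $r=p\ge3$ is an odd integer, and $Y$ has invariants $x/p$, $x/p$, $-u/\beta$ with $2x\equiv\pm1\pmod p$. After reversing the orientation if necessary, and shifting the invariants by integers, the first two are those of $Y_{p,m}$. Then $|H_1(Y)|=p$ forces the third to be $-m/(mp+1)$ for some $m$. Since $\beta\ge2$, we have $m\ne0$. Finally, $Y_{3,-1}$ has finite fundamental group, and no hyperbolic knot has a $3$-surgery with finite fundamental group \cite{Do}. This proves the ``only if'' part.

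For the converse, fix an odd integer $p\ge3$. Let $K_0\cup C$ be the two-bridge link with fraction $p/(p^2-1)$, which is hyperbolic. For $p=3$ it is the Whitehead link. As in \cite{MMM}, we obtain periodic knots by twisting along a circle which is inverted by the symmetry.

\begin{claim}\label{c:sym}
There is a $\pi$-rotation of $S^3$ which acts freely on $K_0$ and is a strong inversion of $C$.
\end{claim}

\begin{proof}
View the bridge sphere as the quotient of $\mathbb R^2$ by the maps $\mathbf x\mapsto\pm\mathbf x+2\mathbf n$ with $\mathbf n\in\Z^2$. The punctures are the images of $\Z^2$. The matrix
\[
H=\begin{pmatrix}p&-1\\ p^2-1&-p\end{pmatrix}
\]
defines an orientation-reversing involution of this sphere, and it carries the direction $(1,0)$ to $(p,p^2-1)$. So the link is obtained by gluing two copies of the rational tangle with direction $(1,0)$ by $H$.

Exchanging the two copies is an orientation-preserving involution of $S^3$. It fixes the punctures $(0,0)$ and $(1,0)$, which lie on one component $C$. It exchanges the other two punctures, and so it has no fixed point on the other component $K_0$.
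\end{proof}

In particular $\mathrm{lk}(K_0,C)=0$. Let $K_m\subset S^3$ be the image of $K_0$ under $1/m$-surgery on $C$. A strong inversion extends over every Dehn filling, so $K_m$ has period two.

By Goda, Hayashi and Song \cite{GHS}, and Ichihara \cite[Theorem (3)(d)]{Ic}, the $(j-i)$-surgery on one component of the hyperbolic two-bridge link $L_{[2i+1,2j+1]}$, with $i\ge1$ and $j\ne0,-1$, is Seifert fibered over a disk with two singular fibers. Our link is $L_{[p,-p]}$. So, after taking a mirror image, $p$-surgery on $K_0$ turns the exterior of $C$ into such a manifold $W$. We have $K_m(p)=W(1/m)$.

\begin{claim}\label{c:base}
After possibly replacing $m$ by $-m$, the manifold $K_m(p)$ fibers over $S^2(p,p,|mp+1|)$.
\end{claim}

\begin{proof}
For large $|m|$, the knot $K_m$ is hyperbolic \cite{Th}. The ``only if'' part then shows that both singular fibers of $W$ have index $p$. Hence a connected horizontal surface in $W$ meets a regular fiber $p$ times. The longitude of $C$ is null-homologous in $W$, so the boundary of this surface is a single longitude. Thus the fiber slope has distance $p$ from the longitude.

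Since $W(1/0)=K_0(p)$ is a lens space, the fiber slope has distance one from the meridian of $C$. So its distance from $1/m$ is $|mp\pm1|$, with a sign independent of $m$.
\end{proof}

\begin{claim}\label{c:hyp}
If $m\ne0$ and $(p,m)\ne(3,-1)$, then $K_m$ is hyperbolic.
\end{claim}

\begin{proof}
Put $\beta=|mp+1|\ge3$. By Claim~\ref{c:base}, $K_m$ is non-trivial, and $K_m(p)$ is irreducible and atoroidal. The knot $K_m$ has tunnel number one, because two-bridge links do.

Suppose that $K_m$ is a satellite knot. Then its companion is a torus knot \cite{MSa}. The companion torus compresses in $K_m(p)$. By \cite{Ga1,Sc}, the surgery turns the companion solid torus into a solid torus, and the pattern is a braid, of some winding number $\nu$. So $K_m(p)$ is the $p/\nu^2$-surgery on a torus knot $T(a,b)$ \cite{Go}. If $K_m$ is itself a torus knot, the same holds with $\nu=1$.

In both cases the base orbifold is $S^2(|a|,|b|,|ab\nu^2-p|)$ \cite{Mos}. Since $a$ and $b$ are coprime, $\{|a|,|b|\}=\{p,\beta\}$ and $|ab\nu^2-p|=p$. This is impossible for $\beta\ge3$.
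\end{proof}

By the ``only if'' part, the $p$-surgery on each knot in Claim~\ref{c:hyp} is some $Y_{p,m'}$. Claim~\ref{c:base} gives $|m'p+1|=|mp+1|$, so $m'=m$. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \textit{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem{BO} F. Bonahon and J.-P. Otal, \textit{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 451--466.

\bibitem{BZ} S. Boyer and X. Zhang, \textit{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. 148 (1998), 737--801.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{Do} M. I. Doig, \textit{Finite knot surgeries and Heegaard Floer homology}, Algebr. Geom. Topol. 15 (2015), 667--690.

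\bibitem{Ga1} D. Gabai, \textit{Surgery on knots in solid tori}, Topology 28 (1989), 1--6.

\bibitem{Ga2} D. Gabai, \textit{1-bridge braids in solid tori}, Topology Appl. 37 (1990), 221--235.

\bibitem{GHS} H. Goda, C. Hayashi and H.-J. Song, \textit{Dehn surgeries on 2-bridge links which yield reducible 3-manifolds}, J. Knot Theory Ramifications 18 (2009), 917--956.

\bibitem{Go} C. McA. Gordon, \textit{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{GL1} C. McA. Gordon and J. Luecke, \textit{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 97--101.

\bibitem{GL2} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{Ic} K. Ichihara, \textit{Exceptional surgeries on components of 2-bridge links}, Arch. Math. 99 (2012), 71--79; arXiv:1107.0452.

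\bibitem{IJ} K. Ichihara and I. D. Jong, \textit{Seifert fibered surgery and Rasmussen invariant}, arXiv:1102.1117.

\bibitem{IJK} K. Ichihara, I. D. Jong and Y. Kabaya, \textit{Exceptional surgeries on $(-2,p,p)$-pretzel knots}, arXiv:1102.1118.

\bibitem{IM} K. Ichihara and H. Masai, \textit{Exceptional surgeries on alternating knots}, arXiv:1310.3472.

\bibitem{Ko} S. Kojima, \textit{Isometry transformations of hyperbolic 3-manifolds}, Topology Appl. 29 (1988), 297--307.

\bibitem{MMM} T. Mattman, K. Miyazaki and K. Motegi, \textit{Seifert fibered surgeries which do not arise from primitive/Seifert-fibered constructions}, arXiv:math/0502303.

\bibitem{MS} W. H. Meeks and P. Scott, \textit{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986), 287--346.

\bibitem{Me} J. Meier, \textit{Small Seifert fibered surgery on hyperbolic pretzel knots}, arXiv:1210.7547.

\bibitem{MM1} K. Miyazaki and K. Motegi, \textit{Seifert fibred manifolds and Dehn surgery}, Topology 36 (1997), 579--603.

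\bibitem{MM3} K. Miyazaki and K. Motegi, \textit{Seifert fibered manifolds and Dehn surgery III}, Comm. Anal. Geom. 7 (1999), 551--582.

\bibitem{MM02} K. Miyazaki and K. Motegi, \textit{Seifert fibering surgery on periodic knots}, Topology Appl. 121 (2002), 275--285.

\bibitem{MSa} K. Morimoto and M. Sakuma, \textit{On unknotting tunnels for knots}, Math. Ann. 289 (1991), 143--167.

\bibitem{Mos} L. Moser, \textit{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

\bibitem{Mo} K. Motegi, \textit{Dehn surgeries, group actions and Seifert fiber spaces}, Comm. Anal. Geom. 11 (2003), 343--389.

\bibitem{Sc} M. Scharlemann, \textit{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{Th} W. P. Thurston, \textit{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978.

\bibitem{To} G. Torres, \textit{On the Alexander polynomial}, Ann. of Math. 57 (1953), 57--89.

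\bibitem{WZ} S. Wang and Q. Zhou, \textit{Symmetry of knots and cyclic surgery}, Trans. Amer. Math. Soc. 330 (1992), 665--676.

\bibitem{Wu} Y.-Q. Wu, \textit{Seifert fibered surgery on Montesinos knots}, arXiv:1207.0154.

\end{thebibliography}

\end{document}
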